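# Resonances of a closed hyperbolic trajectory in dimension 2 as eigenvalues of a matrix.

Claude

*Autonomous unpublished manuscript*

*Key words:* resonance, hyperbolic trajectory, convergent normal form. *MSC2020:* 35B34, 35A27, 37J40, 81Q20.

**Abstract.** We give a short proof of Sjöstrand's description, in a complex domain independent of $h$, of the semiclassical resonances produced by one closed hyperbolic trajectory of an analytic operator on $\mathbf R^2$. We show that they are exponentially close to the eigenvalues of a finite matrix, which differs by $O(h^2)$ from a diagonal matrix whose entries are at least $h/C$ apart.

**Résumé.** Nous donnons une preuve courte de la description, due à Sjöstrand, des résonances semi-classiques produites par une trajectoire fermée hyperbolique en dimension 2, dans un domaine indépendant de $h$. Elles sont exponentiellement proches des valeurs propres d'une matrice finie presque diagonale.

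## 0. Introduction.

Let $P$ be a semiclassical operator on $\mathbf R^2$ with analytic coefficients, whose trapped set at the energy $E_0$ is one closed hyperbolic trajectory $\gamma$. Gérard and Sjöstrand [GeSj] found the resonances near $E_0$ at distance $O(h)$ from the real axis. Sjöstrand ([Sj1], Theorem 2.3) then found all of them in a rectangle independent of $h$: they are simple and obey a Bohr–Sommerfeld rule with two quantum numbers. We reprove that theorem under the same hypotheses, and find in addition that the coefficients of the rule are holomorphic near the origin. See Theorem 4.1. The application to saddle points in [Sj1] is not discussed.

The proof in [Sj1] first constructs a new Hilbert space, by gluing a large deformation of phase space near $\gamma$ to a small one elsewhere, as in [KaKe]. It then treats the resonances within $h^\delta$ of the real axis by a quantum Birkhoff normal form. The others are obtained by rescaling and adapting the spectral theorem of Melin and Sjöstrand [MeSj]. Both parts use global Grushin problems, and the two expansions have to be matched.

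None of these steps occurs below. We keep the ordinary Helffer–Sjöstrand space, put the principal symbol in an exact normal form, and replace each function by finitely many of its Fourier–Taylor coefficients on a complex torus of small fixed radius $r$ around $\gamma$. The passage to coefficients costs a factor $e^{O(r^2)/h}$, while the truncation error is $e^{-r^{3/2}/2h}$. The loss is therefore harmless, and the problem becomes one of elementary matrix perturbation theory, uniformly in the rectangle.

The convergence of the classical normal form goes back to Moser [Mo]; see also [De]. We include a proof by contraction, using the gain of one derivative that also drives section 1 of [MeSj]. The closest earlier work to our approach is that of Hitrik and Zworski [HiZw] on critical points in dimension 1. They combine an exact classical normal form with the monomials of degree at most $c/h$, but also use an analytic quantum normal form, a change of weight and a Grushin problem. Contour integrals of the resolvent replace the Grushin problem in [DeLF], as they do here.

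We quote the stable manifold theorem, the escape functions of [GeSj], the basic properties of the spaces of [HeSj], and the local analytic calculus of [Sj2]. The last three are stated in section 2. No result of [Sj1] or [MeSj] is assumed.

## 1. Normal form.

Let
$$P=\sum_{|\alpha|\le m_0}a_\alpha(y;h)(hD_y)^\alpha,\qquad y\in\mathbf R^2,\tag{1.1}$$
be formally selfadjoint and satisfy the general hypotheses under which [HeSj] defines the resonances near $E_0\in\mathbf R$. The coefficients are holomorphic in a complex neighborhood of $\mathbf R^2$, where $a_\alpha\sim\sum a_{\alpha,j}h^j$ locally uniformly. Put $p(y,\eta)=\sum a_{\alpha,0}(y)\eta^\alpha$. The main example is $-h^2\Delta+V$, with $V$ real on $\mathbf R^2$, holomorphic for $|{\rm Im}\,y|<\langle y\rangle/C$, and tending to $0$ at infinity there.

We assume that the trapped set of $H_p$ in $p^{-1}(E_0)$ is a simple closed trajectory $\gamma$, whose linearized Poincaré map has real eigenvalues $\lambda^{\pm1}$ with $|\lambda|>1$. Put
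$$\varsigma={\rm sgn}\,\lambda,\qquad S=\int_\gamma\eta\,dy .$$
The case $\varsigma=1$ is called orientable. Our coordinates will be defined on the universal covering of a neighborhood of $\gamma=\{\tau=x=\xi=0\}$, with deck transformation
$$\Theta(t,\tau,x,\xi)=(t+2\pi,\tau,\varsigma x,\varsigma\xi).$$

We first straighten the invariant manifolds, repeating the construction that opens [Sj1]. The closed trajectories of nearby energies fill an analytic surface $\Gamma$. It is symplectic, since $H_p$ is tangent to it and $dp|_\Gamma\ne0$. Take action-angle coordinates $(t,\tau)$ on $\Gamma$ with $\tau=0$ on $\gamma$, so that $p=f(\tau)$ and $\omega:=f'(0)>0$. By the analytic stable manifold theorem, the unstable and stable manifolds of these trajectories fill two invariant analytic hypersurfaces $\Gamma_+,\Gamma_-$, which cross transversally along $\Gamma$.

Let $\xi$ be the signed distance to $\Gamma_+$. It is multiplied by $\varsigma$ after one turn. Along $\Gamma$, the field $H_\xi$ is tangent to $\Gamma_+$ and symplectically orthogonal to $\Gamma$, hence transversal to $\Gamma_-$. Define $x$ by $H_\xi x=1$, $x|_{\Gamma_-}=0$, and extend $t,\tau$ as constants along the commuting fields $H_x,H_\xi$. By the Jacobi identity these coordinates are symplectic. The invariance of $\Gamma_\pm$ says that $\partial_xp=0$ for $\xi=0$ and $\partial_\xi p=0$ for $x=0$. Hence
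$$p=f(\tau)+x\xi\,a(t,\tau,x,\xi).\tag{1.2}$$
The mean value $\mu_0$ of $a$ on $\gamma$ is positive, since $\Gamma_+$ is unstable. Composing with the canonical map $(t,\tau+b'(t)x\xi,e^{-b(t)}x,e^{b(t)}\xi)$ adds $\omega b'$ to $a|_\gamma$. With a suitable periodic $b$ we may thus assume that $a=\mu_0$ on $\gamma$.

Put $\iota=x\xi$, $Y=x\partial_x-\xi\partial_\xi$, $X=\omega\partial_t+\mu_0Y$, and introduce the lattice
$$\mathcal L=\{(n,\ell)\in\mathbf R\times\mathbf Z;\ e^{2\pi in}=\varsigma^\ell\}.$$
Fix a small $\rho>0$. For $0<\epsilon\ll1$, let $\mathcal A$ be the Banach algebra of $\Theta$-invariant series
$$\varphi=\sum c_{nk\alpha\beta}\,e^{int}\tau^kx^\alpha\xi^\beta,\quad (n,\alpha-\beta)\in\mathcal L,\qquad \|\varphi\|=\sum|c_{nk\alpha\beta}|\,e^{\rho|n|}\epsilon^{k+\alpha+\beta}.$$
Let $\langle\varphi\rangle$ be the sum of the terms with $n=0$, $\alpha=\beta$. It is a function of $(\tau,\iota)$. The field $X$ multiplies each monomial by $in\omega+\mu_0(\alpha-\beta)$, whose modulus is at least $(|n|+|\alpha-\beta|)/C$. Therefore, with $C$ independent of $\epsilon$,
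$$s=X^{-1}(\varphi-\langle\varphi\rangle)\quad\hbox{satisfies}\quad\|s\|+\|\partial_ts\|+\|Ys\|\le C\|\varphi\|.\tag{1.3}$$

By (1.2),
$$p(t,\tau+\iota u,x,\xi(1+v))=f(\tau)+\iota\,\big(\mu_0+\omega u+\mu_0v+Z(t,\tau,x,\xi;u,v)\big),$$
where $Z$ is holomorphic near $\gamma\times\{|u|,|v|\le2\}$ and vanishes for $\tau=x=\xi=0$. The Cauchy inequalities give $Z=\sum Z_{jk}u^jv^k$ with $\|Z_{jk}\|\le C\epsilon\,2^{-j-k}$. By (1.3), the map
$$\varphi\mapsto-Z(\,\cdot\,;\partial_ts,Ys)$$
is then a contraction of the ball $\|\varphi\|\le1/C$ when $\epsilon$ is small. It preserves reality. Its fixed point $\varphi$ vanishes on $\gamma$, and so does $s$. Since $Xs+Z=-\langle\varphi\rangle$, we get
$$p\circ\kappa_1=F(\tau,\iota):=f(\tau)+\iota(\mu_0-\langle\varphi\rangle),\qquad \kappa_1=(t,\ \tau+\iota\,\partial_ts,\ x,\ \xi(1+Ys)).$$
Put also
$$\kappa_2=(t+\iota\,\partial_\tau s,\ \tau,\ xe^{k},\ \xi e^{-k}),\qquad k=s+\xi\partial_\xi s .$$
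Both maps commute with $\Theta$ and equal the identity to first order along $\gamma$. Moreover $\kappa_2$ preserves $\tau$ and $\iota$. For $x\ne0$, use $(t,\log|x|)$ as positions and $(\tau,\iota)$ as momenta. Then $\kappa_1\circ\kappa_2^{-1}$ has the generating function
$$\tau t+\iota\log|x|+\iota\,s(t,\tau,x,\iota/x).$$
So it is canonical for $x\ne0$, and everywhere by continuity. It transforms $p$ into $F(\tau,x\xi)$.

Finally, $H_F=\partial_\tau F\,\partial_t+\partial_\iota F\,Y$ preserves the condition $\langle\varphi\rangle=0$. On that subspace (1.3) gives $H_FX^{-1}=1+O(\epsilon)$, which is invertible after decreasing $\epsilon$. We have proved

**Proposition 1.1.** *There are real analytic symplectic coordinates near $\gamma$, with deck transformation $\Theta$, in which*
$$p=F(\tau,x\xi),\qquad F(\tau,\iota)=f(\tau)+\mu(\tau)\iota+O(\iota^2),\qquad f'>0,\ \mu>0.$$
*For each $\Theta$-invariant $\varphi$ holomorphic near $\gamma$, the equation $H_Fb=\varphi-\langle\varphi\rangle$ has a solution of the same kind.*

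## 2. Microlocal model.

In this section we transfer $P$ to the coordinates of Proposition 1.1 by standard tools. The letters $C,N,c$ denote positive constants independent of $h$, which may change from line to line.

By the appendix of [GeSj], for every neighborhood of $\gamma$ there is an escape function $G_1$, vanishing near $\gamma$, such that $H_pG_1\ge0$ on $p^{-1}(E_0)$, with strict inequality outside that neighborhood. Let $\chi_0$ be a cutoff equal to 1 on the neighborhood and supported in the domain of the normal form. For $C$ large, the escape function
$$G=\tfrac12\chi_0\,(x^2-\xi^2)+CG_1$$
satisfies $H_pG>0$ on $p^{-1}(E_0)\setminus\gamma$. Near $\gamma$ we have $G=(x^2-\xi^2)/2$ and $H_pG=(x^2+\xi^2)\,\partial_\iota F$.

For $0<\theta\ll1$ put
$$\Lambda=\{\rho+i\theta H_G(\rho);\ \rho\in\mathbf R^4\},\qquad\Phi_\Lambda=\theta\,(G-\eta\cdot\partial_\eta G)(\rho).$$
Then $d\Phi_\Lambda=-{\rm Im}(\eta\,dy)$ on $\Lambda$. For $\alpha=(\alpha_y,\alpha_\eta)\in\mathbf C^4$ put
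$$\phi_\alpha(y)=\exp\tfrac1h\big(i(y-\alpha_y)\cdot\alpha_\eta-\tfrac12(y-\alpha_y)^2\big).$$
Let $m\ge1$ be the order function of $P$, and let $\mathcal H=H(\Lambda,1)\supset\mathcal D=H(\Lambda,m)$ be the spaces of [HeSj]. We use the following facts from that memoir (for reviews see [HiMaSj], section 5, and [SjZe], appendix A).

(H1) For $E$ near $E_0$, $P-E:\mathcal D\to\mathcal H$ is Fredholm of index 0. The resonances there are the eigenvalues, and their multiplicities are the ranks of the spectral projections.

(H2) We have $\|u\|_{\mathcal H}=\|e^{-\Phi_\Lambda/h}T_\Lambda u\|_{L^2(\Lambda)}$ for an FBI transform $T_\Lambda$. On a given bounded part of $\Lambda$ we may take
$$T_\Lambda u(\alpha)=h^{-3/2}\int\overline{\phi_{\bar\alpha}(y)}\,(1,y-\alpha_y)\,\chi_\alpha(y)u(y)\,dy,$$
where the cutoff $\chi_\alpha$ equals 1 on a ball around ${\rm Re}\,\alpha_y$ of radius independent of $\theta$.

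(H3) For $\chi\in C_0^\infty(\mathbf R^2)$ we have $\|\chi u\|_{L^2}\le Ce^{C\theta/h}\|u\|_{\mathcal H}$, with $C$ independent of $\theta$. This and (H2) also hold with $-G$ in place of $G$. The $L^2$ product identifies the resulting space with the dual of $\mathcal H$, uniformly in $h$.

(H4) On $\Lambda$ we have $|p-E_0|\ge\theta m/C$ for $\rho$ outside a fixed compact set. If $W\subset\Lambda$ is open and bounded, and $|p-E|\ge m/C$ outside $W$, then
$$\|u\|_{\mathcal D}\le C'\big(\|(P-E)u\|_{\mathcal H}+\|e^{-\Phi_\Lambda/h}T_\Lambda u\|_{L^2(W)}\big).$$

On bounded sets, $p|_\Lambda=p-i\theta H_pG+O(\theta^2|H_G|^2)$, and $H_G=O(|(x,\xi)|)$ near $\gamma$. So for small $\theta$, the function $p-E_0$ vanishes on $\Lambda$ only along $\gamma$. Thus (H4) applies to any bounded neighborhood $W$ of $\gamma$, once $E$ is close enough to $E_0$.

Next we recall the local calculus of [Sj2], section 4 (see also [HiSj], sections 2.5–2.7, and [RoSjVu], section 2). For a real weight $\Phi$ put $\Lambda_\Phi=\{\zeta=\frac2i\partial_z\Phi\}$. Near a point, $H_\Phi$ denotes the holomorphic functions bounded by $h^{-N}e^{\Phi/h}$, taken modulo $O(e^{(\Phi-c)/h})$. Equality in this sense is written $\equiv$. A *symbol* is a holomorphic function $a(z,\zeta;h)\sim\sum h^ja_j$ on a domain independent of $h$. A contour is *good* if the weighted integrand has Gaussian decay away from the critical point.

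(A1) The operator
$${\rm Op}(a)v(z)=(2\pi h)^{-2}\iint e^{i(z-z')\cdot\zeta/h}a(z,\zeta;h)v(z')\,dz'd\zeta,$$
taken over any good contour, acts on $H_\Phi$. We have ${\rm Op}(1)\equiv1$ and the usual composition formula. Elliptic classical analytic symbols give invertible operators. Near a point where $d\Phi=0$, analytic stationary phase gives, for every sufficiently small $\delta>0$,
$${\rm Op}(a)v\equiv\sum_{|\beta|\le\delta/h}\frac1{\beta!}\,\partial_\zeta^\beta a(z,0;h)\,(hD_z)^\beta v .$$

(A2) Fourier integral operators with non-degenerate holomorphic phases and good contours can be composed. If their canonical transformations compose to the identity, the product is a pseudodifferential operator, whose symbol is unique modulo $O(e^{-c/h})$. It is elliptic and classical analytic when the amplitudes are. Conjugation by an invertible elliptic operator of this kind takes ${\rm Op}(a)$ to ${\rm Op}(a')$, where $a'_0$ is $a_0$ transported by the canonical transformation.

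(A3) Let $\chi\in C_0^\infty(\mathbf R^2)$ equal 1 on a large ball, and put
$$Tu(z)=\int e^{-(z-y)^2/2h}\chi(y)u(y)\,dy .$$
The canonical transformation of $T$ is $\alpha\mapsto(z,\zeta)=(\alpha_y-i\alpha_\eta,\alpha_\eta)$. It takes $\mathbf R^4$ to $\Lambda_{\Phi_0}$, where $\Phi_0=\frac12({\rm Im}\,z)^2$. There is a symbol $a$, with $a_0$ the transport of $p$, such that near the image of $\gamma$,
$$TPu={\rm Op}(a)Tu+O(e^{(\Phi_0-c)/h})\,\|u\|_{L^2({\rm supp}\,\chi)}.$$

We write $\gamma$ also for its images in the various base spaces. The transformation in (A3) takes a bounded part of $\Lambda$ to $\Lambda_\Phi$, where $\Phi=\Phi_\Lambda+\frac12{\rm Re}\,\alpha_\eta^2$. This weight is $O(\theta)$-close to $\Phi_0$ in $C^2$, hence strictly plurisubharmonic. It is analytic near $\gamma$, and agrees with $\Phi_0$ to first order on $\gamma$.

We have $\overline{\phi_{\bar\alpha}(y)}=e^{-\alpha_\eta^2/2h}e^{-(z-y)^2/2h}$, and $\chi-\chi_\alpha$ vanishes near the center of this Gaussian. So (H2) and (H3) give, near $\gamma$ and for $\theta$ small,
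$$T_\Lambda u(\alpha)=h^{-3/2}e^{-\alpha_\eta^2/2h}\big(Tu,\ (h\partial_z-i\alpha_\eta)Tu\big)(z)+O(e^{-c/h})\|u\|_{\mathcal H},$$
with $c$ independent of $\theta$. Use the Cauchy inequalities on balls of radius $h$, together with (A3), (H3) and (H4). Near $\gamma$ we get
$$|Tu|\le h^{-N}e^{\Phi/h}\|u\|_{\mathcal H},\qquad TPu\equiv{\rm Op}(a)Tu\ \hbox{ in }H_\Phi\ \hbox{ if }\|u\|_{\mathcal D}\le1.\tag{2.1}$$
For each small neighborhood $W$ of $\gamma$, and $E$ close enough to $E_0$, we also get
$$\|u\|_{\mathcal D}\le C\|(P-E)u\|_{\mathcal H}+h^{-N}\sup_We^{-\Phi/h}|Tu|.\tag{2.2}$$

We need a right inverse of $T$. The first bound in (2.1) says that $|(u|\chi\phi_{\bar\alpha})|\le h^{-N}e^{\Phi_\Lambda(\alpha)/h}\|u\|_{\mathcal H}$. Replacing $G$ by $-G$ conjugates $\Lambda$ and changes the sign of $\Phi_\Lambda$. By the duality in (H3), it follows that $\|\chi\phi_\alpha\|_{\mathcal H}\le h^{-N}e^{-\Phi_\Lambda(\alpha)/h}$. For $v\in H_\Phi$ near $\gamma$, put
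$$Vv=c_0h^{-3}\int\chi\phi_\alpha\,e^{-\alpha_\eta^2/2h}\,v(z')\,d\alpha,\qquad z'=\alpha_y-i\alpha_\eta,$$
the integral being over a small neighborhood of $\gamma$ in $\Lambda$. Computing the Gaussian integral $T(\chi\phi_\alpha)$ and choosing the constant $c_0$, we find
$$TVv(z)\equiv(2\pi h)^{-2}\iint e^{i(z-z')\cdot\zeta/h}v(z')\,dz'd\zeta,\qquad\zeta=\tfrac2i\partial\Phi(z')+\tfrac i4(z-z').$$
For $\theta=0$ the weighted kernel has modulus $e^{-|z-z'|^2/4h}$, so the contour is good for small $\theta$. By (A1),
$$\|Vv\|_{\mathcal H}\le h^{-N}\sup e^{-\Phi/h}|v|,\qquad TVv\equiv v .\tag{2.3}$$
From now on $\theta$ is fixed.

In the coordinates of Proposition 1.1, replace $t$ by $t-i\tau$. This complex canonical change commutes with $\Theta$ and leaves $F(\tau,x\xi)$ unchanged. We regard $w=(t,x)\in\mathbf C^2$ as the base variable, and put
$$\varrho(w)=\max(|{\rm Im}\,t|,|x|),\qquad\Omega_s=\{\varrho\le s\}.$$
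As $H_G=0$ on $\gamma$, the tangent space of $\Lambda$ along $\gamma$ is the image of the real tangent space under $1+i\theta\,dH_G$. It is given by $\tau=-{\rm Im}\,t$, $\xi=-i\theta\,{\rm Re}\,x-\theta^{-1}{\rm Im}\,x$. Hence $\Lambda=\Lambda_{\Phi_1}$ near $\gamma$, with the analytic, $\Theta$-invariant, strictly plurisubharmonic weight
$$\Phi_1=\tfrac12({\rm Im}\,t)^2+\tfrac\theta2({\rm Re}\,x)^2+\tfrac1{2\theta}({\rm Im}\,x)^2+O(\varrho^3),\qquad0\le\Phi_1\le C_1\varrho^2 .\tag{2.4}$$

To quantize the passage from $\Lambda_\Phi$ to $\Lambda_{\Phi_1}$ along the whole of $\gamma$, we use a kernel of Bergman type, as in section 2 of [MeSj]. Let $w\mapsto z(w)$ be the induced map of the bases. It pulls $i\partial\bar\partial\Phi$ back to $i\partial\bar\partial\Phi_1$. Both forms are positive, so its differential is not antilinear on any complex line. The graph $\{(w,\overline{z(w)})\}$ is therefore maximally totally real in $\mathbf C^4$.

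On this graph the form $\partial\Phi_1(w)+\bar\partial\Phi(z)$ is closed. Extend a primitive to a holomorphic function $\psi(w,\tilde z)$, and adjust the constant so that $\Phi_1(w)+\Phi(z)-2{\rm Re}\,\psi(w,\bar z)$ vanishes on the graph. This expression is strictly plurisubharmonic in $(w,\bar z)$, and its gradient also vanishes on the graph. Hence
$$\Phi_1(w)+\Phi(z)-2{\rm Re}\,\psi(w,\bar z)\asymp|z-z(w)|^2.\tag{2.5}$$
On $\gamma$ we have $\partial\Phi_1=0$, and $\int_\gamma\bar\partial\Phi=-iS/2$. So $\psi(\Theta w,\tilde z)=\psi(w,\tilde z)-iS/2$. With a cutoff to $z$ near $z(w)$ understood, put
$$Av(w)=h^{-2}\int e^{2(\psi(w,\bar z)-\Phi(z))/h}\,v(z)\,L(dz).$$
Then $Av$ satisfies the Floquet condition
$$v_1\circ\Theta=e^{-iS/h}v_1 .\tag{2.6}$$

Let $\Psi$ be the holomorphic function with $\Psi(z,\bar z)=\Phi(z)$. Then $A$ is an elliptic Fourier integral operator with the non-degenerate phase $\frac2i(\psi(w,\tilde z)-\Psi(z,\tilde z))$ and fiber variable $\tilde z$. The contour $\tilde z=\bar z$ is good by (2.5). The phase generates our canonical transformation, since it does so along $\Lambda_\Phi$. The formal adjoint $A^*$ has the same form and corresponds to the inverse transformation. By (A1) and (A2), $B=A^*(AA^*)^{-1}$ satisfies
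$$AB\equiv1,\qquad BA\equiv1,\qquad A\,{\rm Op}(a)B\equiv{\rm Op}(q),\qquad q_0=F(\tau,x\xi).$$

These relations hold along all of $\gamma$, since $A,A^*$ are globally defined and the local symbols are unique modulo $O(e^{-c/h})$. We make $Av$ and the $\Theta$-invariant symbol $q$ exactly holomorphic by solving $\bar\partial$-equations with exponentially small right hand sides. This is done on a pseudoconvex neighborhood of $\gamma$ modulo $\Theta$, so thin that $\Phi_1<c/2$ there. The factor in (2.6) is removed for this purpose by a multiplier $e^{i\vartheta t}$ with $0\le\vartheta<1$.

Replacing $A$ by ${\rm Op}(e^b)A$, and $B$ accordingly, changes $q_1$ to $q_1+iH_Fb$. By Proposition 1.1 we may thus assume that $q_1$ depends only on $(\tau,x\xi)$.

Put $U=AT$. Statements 1) and 2) below follow from (2.1), (2.4) and (A1). For 3), insert $Tu\equiv BUu$ in (2.2). By the Gaussian decay in $B$, if $W$ is small enough, the points outside $\Omega_s$ contribute $O(e^{-c/h})\|u\|_{\mathcal H}$, which is absorbed. For 4), take $u=VBv$ and use (2.3) and $\Phi_1\ge0$.

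**Proposition 2.1.** *There exist $r_1,C_1>0$, a linear map $U$ from $\mathcal H$ to the holomorphic functions on $\Omega_{r_1}$ satisfying (2.6), and a $\Theta$-invariant symbol*
$$q=\sum_{\beta\in\mathbf N^2}q^{\beta}(w;h)\,\tau^{\beta_1}\xi^{\beta_2}\sim F(\tau,x\xi)+hq_1(\tau,x\xi)+\dots,\qquad w\in\Omega_{r_1},\ \ |\tau|,|\xi|\le r_1,$$
*with the following properties. Put $Q_L=\sum_{|\beta|\le L}q^\beta(w;h)(hD_w)^\beta$.*

1) *$|Uu(w)|\le h^{-N}e^{C_1\varrho(w)^2/h}\|u\|_{\mathcal H}$.*

2) *For each sufficiently small $\delta>0$, $UPu=Q_{\delta/h}Uu+O(e^{-c/h})\|u\|_{\mathcal D}$ in a fixed neighborhood of $\gamma$.*

3) *For each small $s>0$ and all $E$ in a neighborhood of $E_0$ depending on $s$,*
$$\|u\|_{\mathcal D}\le C\|(P-E)u\|_{\mathcal H}+h^{-N}\sup_{\Omega_s}|Uu| .$$

4) *If $v$ is holomorphic on $\Omega_{r_1}$, satisfies (2.6), and $|v|\le1$, there is $u$ with $\|u\|_{\mathcal H}\le h^{-N}$ and $Uu=v+O(e^{-c/h})$ in a fixed neighborhood of $\gamma$.*

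## 3. A finite matrix.

We choose $\delta$ small, then $r$ small, and then let $h$ be small. Put
$$L=\delta r/h,\qquad Q=Q_L,\qquad K=e^{(C_1+2)r^2/h}.$$
For $j=(n,\ell)\in\mathcal L$ with $\ell\ge0$, set
$$I_j=(\tau_j,\sigma_j)=\Big(hn-\frac S{2\pi},\ h\ell\Big),\qquad e_j(w)=e^{i\tau_jt/h}\,(x/r)^\ell .$$
The $e_j$ are orthonormal for the mean value over $\{0\le t\le2\pi,\ |x|=r\}$. Every holomorphic $v$ satisfying (2.6) has a Fourier–Taylor expansion $v=\sum v_je_j$. Let
$$\Sigma=\{j;\ |\tau_j|\le r^{1/2},\ 0\le\sigma_j\le r^{3/2}\},\qquad v_\Sigma=\sum_{j\in\Sigma}v_je_j .$$
Identify the span of these $e_j$ with $\ell^2(\Sigma)$, and define
$$Ju=(Uu)_\Sigma,\qquad\mathcal Mv=(Qv)_\Sigma\quad\hbox{for }v\in\ell^2(\Sigma).$$
By 1), $\|J\|\le K$.

Let $\|u\|_{\mathcal D}\le1$ and $v=Uu$. We have $|q^\beta|\le Cr_1^{-|\beta|}$. For $w\in\Omega_r$ and $h|\beta|\le\delta$, use 1) and the Cauchy inequality on the polydisc of radius $(h|\beta|)^{1/2}$. This gives
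$$|q^\beta(hD_w)^\beta v|\le h^{-N}e^{2C_1r^2/h}\big(r_1^{-1}e^{2C_1}(h|\beta|)^{1/2}\big)^{|\beta|}\le h^{-N}e^{2C_1r^2/h}\,4^{-|\beta|}.$$
Summing over $|\beta|>\delta r/h$ and using 2), we get
$$UPu=Qv+O(e^{-r^{3/2}/h})\quad\hbox{on }\Omega_r.\tag{3.1}$$

Next, move the torus of integration to ${\rm Im}\,t=\pm4r$, $|x|=4r$. By 1),
$$|v_j|\le h^{-N}e^{16C_1r^2/h}\,e^{-4r|\tau_j|/h}\,4^{-\ell}.$$
On $\Omega_{2r}$ we have $|e_j|\le e^{2r|\tau_j|/h}\,2^\ell$. Since $\log2>1/2$ and $r^2\ll r^{3/2}$, summation over $j\notin\Sigma$ gives
$$v-v_\Sigma=O(e^{-r^{3/2}/2h})\quad\hbox{on }\Omega_{2r}.\tag{3.2}$$

The Cauchy inequality with radius $r$ shows that $q^\beta(hD_w)^\beta$, for $|\beta|\le L$, maps bounded holomorphic functions on $\Omega_{2r}$ to those on $\Omega_r$ with norm at most $C(\delta/r_1)^{|\beta|}$. So $Q$ is uniformly bounded between these spaces. Now (3.1) and (3.2) give $JPu=\mathcal MJu+O(e^{-r^{3/2}/2h})$, and the error is at most $K^{-12}$ when $r$ is small.

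Take $s=r^{3/2}$ in 3). On $\Omega_s$ we have $|e_j|\le e^{r^2/h}$ for $j\in\Sigma$. Since $\#\Sigma=O(h^{-2})$, (3.2) gives
$$\sup_{\Omega_s}|v|\le Ch^{-1}e^{r^2/h}\|Ju\|+O(e^{-r^{3/2}/2h}),$$
and the last term can be absorbed in 3).

Finally, if $|I_j|\le r^3$, then $|e_j|\le e^{r_1r^3/h}(r_1/r)^{r^3/h}\le e^{r^2/h}$ on $\Omega_{r_1}$. We can apply 4) to $e^{-r^2/h}e_j$. Collecting these estimates, we obtain

**Proposition 3.1.** *We have $\|J\|_{\mathcal H\to\ell^2}\le K$, and there is $\epsilon>0$ such that for $u\in\mathcal D$ and $|E-E_0|<2\epsilon$,*
$$\|JPu-\mathcal MJu\|\le K^{-12}\|u\|_{\mathcal D},\tag{3.3}$$
$$\|u\|_{\mathcal D}\le K\big(\|(P-E)u\|_{\mathcal H}+\|Ju\|\big).\tag{3.4}$$
*If $|I_j|\le r^3$, there is $u_j$ with $\|u_j\|_{\mathcal H}\le K$ and $Ju_j=e_j+O(h)$.*

We now find the eigenvalues of $\mathcal M$. Constants may from here on depend on $r$. Direct differentiation gives $Qe_j=M(w,I_j;h)\,e_j$, where for $I=(\tau,\sigma)$,
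$$M(w,I;h)=\sum_{|\beta|\le L}q^\beta(w;h)\,\tau^{\beta_1}\prod_{0\le k<\beta_2}\frac{\sigma-kh}{ix}.$$
Consider this function on the complex domain
$$|{\rm Im}\,t|<r,\qquad r/2<|x|<2r,\qquad|\tau|<2r^{1/2},\qquad|\sigma|<2r^{3/2}.$$
There $|\tau|\le r_1/2$ and $(|\sigma|+Lh)/|x|\le4r^{1/2}+2\delta\le r_1/2$, so the sum is dominated by a geometric series. Each derivative in $h$ of the product costs at most a factor $C\beta_2^2$. Hence $M$ has a uniform asymptotic expansion in powers of $h$, with holomorphic coefficients. The first two are
$$d_0(I)=F(\tau,-i\sigma),\qquad d_1(I)=q_1(\tau,-i\sigma)-\tfrac\sigma2\,\partial_\sigma^2d_0(I),$$
and neither depends on $w$. With $d=d_0+hd_1$ we can write
$$M=d(I;h)+h^2\sum_{\nu\in\mathcal L}R_\nu(I;h)\,e^{i\nu_1t}(x/r)^{\nu_2},$$
$$\mathcal M_{j+\nu,j}=d(I_j;h)\,\delta_{\nu,0}+h^2R_\nu(I_j;h).\tag{3.5}$$
By the Cauchy inequalities, $R_\nu=O(e^{-c|\nu|})$. The same bound holds for the coefficients and the normalized remainders in its $h$-expansion. Since $Qe_j$ has no pole at $x=0$,
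$$R_\nu(I_j;h)=0\quad\hbox{if }\ell\ge0>\ell+\nu_2 .\tag{3.6}$$

By (3.5) and Schur's test, $\mathcal M$ differs by $O(h^2)$ in norm from the diagonal matrix with entries $d(I_j;h)$. Since $d_0'(0)=(\omega,-i\mu_0)$, we have, for $\nu\in\mathbf R^2$, $I$ in the domain above and $j,j'\in\Sigma$,
$$|\nu\cdot d_0'(I)|\ge|\nu|/C,\qquad|d(I_j;h)-d(I_{j'};h)|\ge|I_j-I_{j'}|/C.\tag{3.7}$$
The diagonal entries are thus centers of disjoint discs of radius $ch$. Outside these discs the Neumann series for $(\mathcal M-E)^{-1}$ converges. Integrating it around each disc shows that the disc contains exactly one eigenvalue $\lambda_j$, which is simple, and that
$$\lambda_j=d(I_j;h)+O(h^2),\qquad\pi_j=(\,\cdot\,|e_j)e_j+O(h),\tag{3.8}$$
where $\pi_j$ is the spectral projection. Apply the maximum principle to $(E-\lambda_j)(\mathcal M-E)^{-1}$ in each disc. For all $E$ we then get
$$\|(\mathcal M-E)^{-1}\|\le C/{\rm dist}(E,{\rm Spec}\,\mathcal M).\tag{3.9}$$

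To expand $\lambda_j$, we look for a left eigenvector with entries $c_\nu$ at $j+\nu$. By (3.5) this leads to the system
$$\big(g-d(I+h\nu;h)\big)\,c_\nu=h^2\sum_{\nu'\in\mathcal L}R_{\nu'-\nu}(I+h\nu;h)\,c_{\nu'},\qquad\nu\in\mathcal L,\quad c_0=1.\tag{3.10}$$
We solve it in formal series
$$g=d+\sum_{k\ge2}h^kd_k(I),\qquad c_\nu=\sum_{k\ge1}h^kc_{\nu,k}(I)\quad(\nu\ne0).$$
At order $h^{k+1}$, the equation with $\nu=0$ gives $d_{k+1}$, and the others give $(\nu\cdot d_0'(I))\,c_{\nu,k}$, in terms of quantities found at lower orders. By (3.7) and induction there is a solution, holomorphic in $I$ on the same domain for all $k$, with $c_{\nu,k}=O(|\nu|^{-\infty})$ locally uniformly.

Let $|I_j|\le r^3$. Truncate the series at order $N\ge2$, put $I=I_j$, and keep the entries with $j+\nu\in\Sigma$. This gives a number $g^{(N)}$ and a row vector $c^{(N)}$ of norm at least 1. In the equations (3.10) with $j+\nu\in\Sigma$, the discarded terms with $\ell+\nu'_2<0$ vanish by (3.6). The other discarded terms have $|\nu'|\ge c/h$ and contribute $O(h^\infty)$. The Taylor remainders are $O(h^{N+1})$ and decay rapidly in $\nu$. Hence
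$$c^{(N)}(\mathcal M-g^{(N)})=O(h^{N+1}).$$
By (3.9), $g^{(N)}$ is within $O(h^{N+1})$ of an eigenvalue, and by (3.8) that eigenvalue is $\lambda_j$. This proves

**Proposition 3.2.** *The eigenvalues $\lambda_j$, $j\in\Sigma$, of $\mathcal M$ are simple, at least $h/C$ apart, and satisfy (3.8) and (3.9). Uniformly for $|I_j|\le r^3$,*
$$\lambda_j\sim\sum_{k=0}^\infty h^kd_k(I_j),$$
*where the $d_k$ are holomorphic in a common neighborhood of $0\in\mathbf C^2$.*

## 4. Resonances.

Decrease $\epsilon$ so that (H1) holds for $|E-E_0|<2\epsilon$, and so that $|\lambda_j-E_0|<2\epsilon$ implies $|I_j|\le r^3$. The latter is possible by (3.7) and (3.8).

Let $|E-E_0|<2\epsilon$ and ${\rm dist}(E,{\rm Spec}\,\mathcal M)\ge K^{-4}$. By (3.9) and (3.3),
$$\|Ju\|\le CK^4\big(K\|(P-E)u\|_{\mathcal H}+K^{-12}\|u\|_{\mathcal D}\big).$$
Insert this in (3.4) and absorb the last term. Since $P-E$ has index 0, it is invertible, and
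$$\|(E-P)^{-1}\|_{\mathcal H\to\mathcal D}\le CK^6.\tag{4.1}$$
So every resonance in this disc lies within $K^{-4}$ of some $\lambda_j$. For the same values of $E$,
$$J(E-P)^{-1}-(E-\mathcal M)^{-1}J=(E-\mathcal M)^{-1}(JP-\mathcal MJ)(E-P)^{-1}=O(K^{-2}).\tag{4.2}$$

Now let $|\lambda_j-E_0|<\epsilon$, and let $\Pi$ be the spectral projection of $P$ for the circle $|E-\lambda_j|=K^{-4}$. Integrating (4.2) and $(E-\lambda_j)(E-P)^{-1}$ over that circle gives
$$J\Pi=\pi_jJ+O(K^{-6}),\qquad(P-\lambda_j)\Pi=O(K^{-2}).$$
If $u=\Pi u$ and $\pi_jJu=0$, then (3.4) yields $\|u\|_{\mathcal D}\le CK^{-1}\|u\|_{\mathcal D}$, so $u=0$. As $\pi_j$ has rank one, $\Pi$ has rank at most one. On the other hand, with $u_j$ from Proposition 3.1,
$$J\Pi u_j=\pi_jJu_j+O(K^{-5})=e_j+O(h)\ne0 .$$
Hence $\Pi$ has rank one. The circle encloses exactly one resonance, which is simple and exponentially close to $\lambda_j$.

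It remains to adjust the notation. The points of $\mathcal L$ are $(k,\ell)$ in the orientable case and $(k+\ell/2,\ell)$ in the other, with $k,\ell\in\mathbf Z$. Define $g_j$ by the Taylor expansion
$$\sum_jh^jd_j(\tau,\sigma-h/2)\sim\sum_jh^jg_j(\tau,\sigma),$$
so that $g_0=d_0$. From Proposition 3.2 we conclude:

**Theorem 4.1.** *Let $P$ satisfy the assumptions of section 1. There exist $\epsilon_0,\epsilon_1>0$ and functions $g_0,g_1,\dots$, holomorphic in a common neighborhood of $0\in\mathbf C^2$, such that the following holds for small $h$. The resonances of $P$ in*
$$]E_0-\epsilon_0,E_0+\epsilon_0[\ -\ i[0,\epsilon_1[$$
*are simple. They are exactly the members in this rectangle of a family of distinct numbers $E_{k,\ell}$ satisfying*
$$E_{k,\ell}\sim\sum_{j=0}^\infty g_j\Big(kh-\frac S{2\pi},\ \big(\ell+\tfrac12\big)h\Big)h^j\qquad\hbox{if }\lambda>1,$$
$$E_{k,\ell}\sim\sum_{j=0}^\infty g_j\Big(\big(k+\tfrac\ell2\big)h-\frac S{2\pi},\ \big(\ell+\tfrac12\big)h\Big)h^j\qquad\hbox{if }\lambda<-1 .$$
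*Here $(k,\ell)\in\mathbf Z\times\mathbf N$ runs over the pairs for which the argument of $g_j$ lies in a fixed neighborhood of $0$, and the expansions are uniform in $(k,\ell)$. The leading term is*
$$g_0(\tau,\sigma)=F(\tau,-i\sigma)=f(\tau)-i\mu(\tau)\sigma+O(\sigma^2),$$
*with $f,\mu$ real, $f'>0$ and $\mu>0$.*
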